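# Weighted restricted-active-space self-consistent-field theory for ultracold mixtures: convergence uniform in the particle number with an optimal number of configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the multispecies time-dependent restricted-active-space self-consistent-field theory of Lévêque and Madsen. Its separate cut-offs on orbitals and excitations are replaced by one cut-off $L$ on a total weight, and the orbital equations are regularized so that they are solvable for all times. For condensates with mean-field coupling, mixed with a fixed number of bosonic or fermionic impurities, we prove that the error of the wavefunction decays exponentially in $L$, uniformly in the number of condensed atoms. For analytic interactions in a periodic box of dimension $d$, accuracy $\varepsilon$ at a fixed time needs at most $\exp[C(\ln 1/\varepsilon)^{d/(d+1)}]$ configurations. This is fewer than any power of $1/\varepsilon$. A two-component example shows that no configuration expansion can lower the exponent $d/(d+1)$, and that the original schemes need at least a power of $1/\varepsilon$. For the harmonic benchmark of Lévêque and Madsen, a closed formula gives an energy error more than fifty times smaller than their best value, with fewer configurations.

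## I. Introduction

Ultracold mixtures, from overlapping condensates to a few impurities in a Bose gas, develop correlations that coupled mean-field equations miss. The multiconfigurational time-dependent Hartree method for bosons (MCTDHB) and its multilayer form describe these correlations with time-dependent orbitals [2,3]. For $N$ bosons in $M$ orbitals they use of order $N^{M-1}$ configurations.

Lévêque and Madsen [1] removed this growth with the multispecies time-dependent restricted-active-space self-consistent-field (TD-RASSCF) theory, which gives each species its own restricted active space (RAS). They derived the equations of motion (EOM) and tested them numerically on one ground state. They gave no error bound, and the matrices in their orbital equations are singular for a pure condensate.

EOM are also known for general configuration spaces [4,5] and for dynamically pruned ones [6]. Error analyses of variational and regularized variational dynamics [7,8] express the error through the approximability of the exact solution, which remains an input. Expansions around Bogoliubov theory [9,10] and the recent algorithm of Le Hénaff, Lubich and Pickl [11] have a cost independent of $N$, but they are approximations for large $N$.

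The closest rigorous results concern the number of atoms outside the condensate. Its distribution decays exponentially in ground states [12,13]. Ginzburg, Rademacher and De Palma proved the same for the exact mean-field-regime dynamics of one species [14]. For finitely many modes, such decay gives logarithmic cut-offs [15]. A gas has infinitely many modes, so these results do not determine how many configurations it needs.

In this work we obtain three results.

1. A RAS theory whose EOM are always solvable and whose error decays exponentially in the cut-off, uniformly in the number of condensed atoms (Theorem 1).
2. For analytic interactions, a number of configurations smaller than any power of $1/\varepsilon$ (Theorem 1).
3. A matching lower bound for every configuration expansion, and a larger lower bound for the schemes of Ref. [1] (Theorem 2).

Several ingredients are borrowed. Cut-offs on a total energy or weight are established in time-independent calculations [16,17]. The penalized variational principle follows Refs. [8,18], and the projector estimates follow Pickl's counting method [19]. Exponential moments with a decreasing rate appear in Ref. [14] and in the theory of analytic solutions of fluid equations [20].

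Section II introduces the wavefunction and the assumptions. Section III derives the EOM, and Sec. IV the error bound. Section V treats two test cases, and Sec. VI concludes.

## II. Theoretical background

### A. Many-body wavefunction

We consider $K$ species, with $N_\kappa$ particles of species $\kappa$. Each species has an orthonormal basis $e_{\kappa a}$ with weights $\omega_{\kappa a}\ge0$, only finitely many of which lie below any given value. Let $\omega_\kappa$ be the diagonal operator with these eigenvalues. There are two kinds of species.

- A *condensed* species consists of bosons. It has $\omega_{\kappa0}=0$, and its other weights are at least 1. We put $p_\kappa=|e_{\kappa0}\rangle\langle e_{\kappa0}|$.
- An *impurity* species consists of bosons or fermions. All its weights are at least 1. We put $p_\kappa=0$.

In both cases $q_\kappa=1-p_\kappa$. The indices $i,j,l$ label particles, and $\kappa(i)$ is the species of particle $i$. The exact state solves $i\partial_t\Psi_{\rm ex}=H\Psi_{\rm ex}$ with

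$$H(t)=\sum_i\big[h_i+V_i(t)\big]+\sum_{i<j}w_{ij}(t).\tag{1}$$

Here $h_\kappa$ is self-adjoint and diagonal in the basis $e_{\kappa a}$. The operator $w_{ij}$ is the interaction $w^{\kappa\gamma}$ between the species of particles $i$ and $j$.

The orbitals are $\phi_{\kappa a}(t)=U_\kappa(t)e_{\kappa a}$, with $U_\kappa$ unitary. The *Ansatz* is

$$\Psi=e^{i\theta}\,\Gamma\chi,\qquad \Gamma=\bigotimes_iU_{\kappa(i)},\qquad \chi=\sum_{\vec n\in\mathcal V}C_{\vec n}(t)\,|\vec n\rangle .\tag{2}$$

The $|\vec n\rangle$ are products of permanents and determinants in the fixed basis. The set $\mathcal V$ is finite, and $\Pi$ denotes the projector onto its span.

### B. Restriction of the configurational space

Define the total weight and the excitation number,

$$W=\sum_i\omega_i,\qquad \hat n=\sum_iq_i\le W .$$

The *weighted RAS* $\mathcal V_L$ consists of all configurations with $W\le L$. It admits many excitations into low orbitals or a few into high ones, and all species share the same budget.

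More generally, we call a finite set $\mathcal V$ *$L$-admissible* if it contains $\mathcal V_L$ and is closed under moving a particle to an orbital of lower weight. An example is the general RAS scheme of Ref. [1], with one $\mathcal P_1$ orbital and $N_{\max}\ge L$ for each condensed species, full configuration interaction for the impurities, and all orbitals of weight at most $L$ active.

### C. Interactions and initial states

For an operator $O$ and complex $z$, define $O[z]=e^{z\omega}Oe^{-z\omega}$ through its matrix elements. Here $\omega$ is the total weight of the particles on which $O$ acts. Then $(OO')[z]=O[z]O'[z]$ and $\|O[z]\|=\|O[\operatorname{Re}z]\|$. For real $s$, $O[s]^\dagger=O^\dagger[-s]$.

For a one-body operator put $\|O\|_\sigma=\sup_{-\sigma\le s\le\sigma}\|O[s]\|$. For a two-body operator, the supremum is taken over independent values of $s$ for the two particles. If $O$ is Hermitian, the Schwarz lemma on the disc $|z|\le\sigma$ bounds the anti-Hermitian part of $O[s]$:

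$$\tfrac12\|O[s]-O[-s]\|\le\frac{|s|}{\sigma}\|O\|_\sigma .\tag{3}$$

We assume that, for some $\sigma,g>0$, the potentials are continuous in time in these norms and satisfy

$$\|V_\kappa(t)\|_\sigma\le g,\qquad \|w^{\kappa\gamma}(t)\|_\sigma\le\frac{g}{\max(N_\kappa,N_\gamma)} .\tag{4}$$

This is the mean-field scaling. The interactions may have either sign, and $g$ need not be small. The normalized initial state is $\Psi_{\rm ex}(0)=\Gamma(0)\chi_0$, with

$$\|U_\kappa(0)\|_\sigma\le u,\qquad \|e^{\sigma W}\chi_0\|\le A .\tag{5}$$

We start from $\chi(0)=\Pi\chi_0$ and $\theta(0)=0$. A bound on $A$ limits the number of impurities, but not the number of condensed atoms. These assumptions cover the following cases.

*Periodic box.* Take plane waves on $[0,2\pi]^d$, with weight $|k|$, or $1+|k|$ for impurities. The triangle inequality gives $\|e^{ik\cdot x}\|_\sigma\le e^{\sigma|k|}$. Hence $\|w\|_\sigma\le\sum_k|\hat w(k)|e^{2\sigma|k|}$ for a pair potential $w(x-y)$. This is finite for any real-analytic potential and small enough $\sigma$.

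*Isotropic harmonic trap.* Give an oscillator state with $n$ quanta the weight $\sqrt n$, or $1+\sqrt n$ for impurities. Since $\sqrt{n+1}-\sqrt n\le(n+1)^{-1/2}$, the anti-Hermitian part of $x[s]$ has norm at most $\sqrt2\sinh|s|$ for any Cartesian coordinate $x$. Exponentiating finite sections of $x$ and taking the strong limit gives $\|e^{ik\cdot x}\|_\sigma\le\exp(\sqrt2|k|\sinh\sigma)$. All potentials with exponentially decaying Fourier transform, such as Gaussians, are therefore covered.

*Initial condensate.* Let $\varphi$ be a normalized condensate orbital with $\langle e_0,\varphi\rangle\ge0$, and put $\psi=e_0+\varphi$. The reflection $U(0)=2|\psi\rangle\langle\psi|/\|\psi\|^2-1$ maps $e_0$ to $\varphi$. It satisfies $\|U(0)\|_\sigma\le1+3\|e^{\sigma\omega}\varphi\|$.

## III. Derivation of the equations of motion

We write the motion of the orbitals as a mean-field motion plus a Hermitian correction $Y_\kappa$:

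$$i\dot U_\kappa=(h_\kappa+V_\kappa+v_\kappa)U_\kappa+U_\kappa Y_\kappa,\qquad v_\kappa=\sum_{\gamma\ \rm condensed}(N_\gamma-\delta_{\kappa\gamma})\langle\phi_{\gamma0}|w^{\kappa\gamma}|\phi_{\gamma0}\rangle_2 .\tag{6}$$

The subscript 2 denotes the expectation value in the second particle only.

Let $\tilde w_{ij}=\Gamma^\dagger w_{ij}\Gamma$. Let $E_j$ take the expectation value of an operator in the orbital $e_0$ of particle $j$, with $E_j=0$ if $j$ is an impurity. The fluctuation part of the interaction is

$$f_{ij}=(1-E_i)(1-E_j)\tilde w_{ij},\qquad\text{so that}\qquad p_if_{ij}p_i=p_jf_{ij}p_j=0 .\tag{7}$$

We have $\Gamma^\dagger v_i\Gamma=\sum_{j\ne i}E_j\tilde w_{ij}$. Choosing $\dot\theta=\sum_{i<j}E_iE_j\tilde w_{ij}$ and differentiating Eq. (2) therefore gives

$$(i\partial_t-H)\Psi=e^{i\theta}\Gamma\,(i\dot\chi-B\chi),\qquad B=F-\sum_iY_i,\qquad F=\sum_{i<j}f_{ij}.\tag{8}$$

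### A. Equations of motion for the amplitudes

Minimizing the norm of Eq. (8) over $\dot\chi$ in the span of $\mathcal V$ gives

$$i\dot\chi=\Pi B\chi .\tag{9}$$

This equation conserves $\|\chi\|$. The remaining defect is $\delta=(1-\Pi)B\chi$. The exact evolution is unitary, so Duhamel's formula gives

$$\|\Psi(t)-\Psi_{\rm ex}(t)\|\le\|(1-\Pi)\chi_0\|+\int_0^t\|\delta(t')\|\,dt' .\tag{10}$$

These steps can be carried out in the interaction picture of $\sum_ih_i$, where all generators are bounded.

### B. Equations of motion for the orbitals

Let $\alpha=(\kappa,a,b)$ run over the pairs with $\omega_{\kappa a}>\omega_{\kappa b}$ for which $b$ is occupied in some configuration of $\mathcal V$. Let $X_\alpha=c^\dagger_{\kappa a}c_{\kappa b}$ be the operator that moves a particle from $b$ to $a$. We set

$$\sum_iY_i=\sum_\alpha\big(y_\alpha X_\alpha+\bar y_\alpha X_\alpha^\dagger\big),\qquad |y|^2=\sum_\alpha m_\alpha|y_\alpha|^2 .$$

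Here $m_\alpha=e^{2\sigma(\omega_{\kappa a}-\omega_{\kappa b})}$, multiplied by $N_\kappa$ when $b$ is a condensate orbital.

Admissibility gives $(1-\Pi)X_\alpha^\dagger\chi=0$. The defect is thus $\delta=\rho-Jy$, where

$$\rho=(1-\Pi)F\chi,\qquad Jy=(1-\Pi)\sum_\alpha y_\alpha X_\alpha\chi .$$

We choose $y$ to minimize

$$\|\rho-Jy\|^2+\mu|y|^2,\qquad \mu=\mu_0+\|\rho\|^2/g^2,$$

where $\mu_0>0$ is arbitrary. The minimizer solves the linear system

$$\sum_{\alpha'}\langle\chi|X_\alpha^\dagger(1-\Pi)X_{\alpha'}|\chi\rangle\,y_{\alpha'}+\mu m_\alpha y_\alpha=\langle\chi|X_\alpha^\dagger(1-\Pi)F|\chi\rangle .\tag{11}$$

For $\mu=0$ this is the stationarity condition $\langle\chi|X_\alpha^\dagger(1-\Pi)B|\chi\rangle=0$. For the general scheme of Ref. [1], that condition is the $\mathcal P$-space equation when $a$ is active and the $\mathcal Q$-space equation when $a$ is virtual. (The factor $1/2$ on the interspecies term of those equations in the arXiv version should be absent, since both $H_{\kappa\gamma}$ and $H_{\gamma\kappa}$ act on species $\kappa$.)

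Multiplying Eq. (11) by $\bar y_\alpha$ and summing gives

$$\mu|y|^2=\langle Jy,\rho-Jy\rangle\le\|Jy\|\,(\|\rho\|-\|Jy\|)\le\|\rho\|^2/4 .$$

Hence $|y|\le g/2$ for every state. Bounding operator norms by Hilbert–Schmidt norms, we find for $|s|\le\sigma$

$$\|Y_\kappa[s]\|\le g,\qquad \|qY_\kappa[s]p\|,\ \|pY_\kappa[s]q\|\le gN_\kappa^{-1/2},\qquad pY_\kappa[s] p=0 .\tag{12}$$

The operator in Eq. (11) is at least $\mu_0$ with respect to the norm $|y|$. Thus $y$ is a locally Lipschitz function of $\chi$ and of the $U_\kappa$ in operator norm. Picard iteration in the interaction picture gives a unique local solution of Eqs. (6), (9) and (11). The $U_\kappa$ stay unitary and $\|\chi\|$ is constant, so the solution exists for all times. No condition on the occupation numbers is needed.

## IV. Derivation of the error bound

Fix a final time $T>0$ and define

$$r=\frac{\sigma}{1+(K+2)gT},\qquad \Lambda=440\,Ku^4g,\qquad \beta(t)=re^{-\Lambda t/r}.\tag{13}$$

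We first show that the orbital motion respects the weights. We then bound $B$ by $S=W+1$, and finally show that the amplitudes decay exponentially in the weight.

### A. Regularity of the orbitals

A partial expectation value does not increase the norm, so Eq. (4) gives $\|V_\kappa+v_\kappa\|_\sigma\le(K+1)g$ for any normalized orbitals. Since $h_\kappa$ commutes with $\omega_\kappa$, we may conjugate the Dyson series of Eq. (6) term by term. This shows that $U_\kappa[s]$ solves Eq. (6) with $(V_\kappa+v_\kappa)[s]$ and $Y_\kappa[s]$ in place of $V_\kappa+v_\kappa$ and $Y_\kappa$.

Only the anti-Hermitian parts of these generators change the norm. By Eqs. (3) and (12),

$$\|U_\kappa(t)[s]\|\le u\,e^{(K+2)g|s|t/\sigma}\le eu\qquad(|s|\le r,\ t\le T).$$

The same bound holds for $U_\kappa^\dagger$. The maps $E_j$ commute with the conjugation because $\omega e_0=0$. With $\nu_i=N_{\kappa(i)}^{-1/2}$, Eqs. (4) and (7) now give

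$$\|f_{ij}[z]\|\le\eta\,\nu_i\nu_j,\qquad \eta=4e^4u^4g,\qquad |\operatorname{Re}z|\le r .\tag{14}$$

### B. Size of the fluctuation Hamiltonian

Fix $z$ with $|\operatorname{Re}z|\le r$ and write $t_{ij}=f_{ij}[z]$. These operators still obey the projector identities in Eq. (7). Put $\|\xi\|_+=\|(\hat n+1)^{1/2}\xi\|$. Since $\sum_i\nu_i^2=K$, the Cauchy–Schwarz inequality gives

$$\sum_i\nu_i\|q_i\xi\|\le\sqrt K\,\|\hat n^{1/2}\xi\| .\tag{15}$$

This holds on the full tensor product, without any exchange symmetry.

For fixed $i$, Eq. (7) allows the splitting

$$G_i:=\sum_{j\ne i}t_{ij}=\sum_{j\ne i}t_{ij}q_j+\sum_{j\ne i}q_jt_{ij}p_j .$$

By Eq. (15), the first sum applied to $\xi$ has norm at most $\eta\nu_i\sqrt K\|\xi\|_+$. For the second sum, note that $q_l$ commutes with $q_jt_{ij}p_j$ when $l\ne i,j$. Thus, for $j\ne l$,

$$|\langle q_jt_{ij}p_j\xi,\ q_lt_{il}p_l\xi\rangle|\le\eta^2\nu_i^2\nu_j\nu_l\,\|q_l\xi\|\,\|q_j\xi\| .$$

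Adding the terms with $j=l$ gives

$$\Big\|\sum_{j\ne i}q_jt_{ij}p_j\xi\Big\|^2\le\eta^2\nu_i^2K\big(\|\xi\|^2+\|\hat n^{1/2}\xi\|^2\big).$$

Hence $\|G_i\xi\|\le2\eta\nu_i\sqrt K\|\xi\|_+$, and the same bound holds for $G_i^\dagger$.

Equation (7) also gives $G_i=q_iG_i+p_iG_iq_i$. Using $\|p_i\zeta\|_+\le\|\zeta\|_+$ and Eq. (15) again, we find

$$|\langle\zeta,F[z]\xi\rangle|\le\frac12\sum_i\Big(\|q_i\zeta\|\,\|G_i\xi\|+\|G_i^\dagger p_i\zeta\|\,\|q_i\xi\|\Big)\le2K\eta\,\|\zeta\|_+\|\xi\|_+ .$$

For the orbital correction, Eq. (12) gives

$$\sum_i|\langle\zeta,Y_i[z]\xi\rangle|\le g\sum_i\Big(\|q_i\zeta\|\|q_i\xi\|+\nu_i\|q_i\zeta\|\|\xi\|+\nu_i\|\zeta\|\|q_i\xi\|\Big)\le3Kg\,\|\zeta\|_+\|\xi\|_+ .$$

Finally, $\hat n+1\le S$, $u\ge1$ and $8e^4+3<440$. We obtain

$$|\langle\zeta,B[z]\xi\rangle|\le\Lambda\,\|S^{1/2}\zeta\|\,\|S^{1/2}\xi\|\qquad(|\operatorname{Re}z|\le r,\ t\le T).\tag{16}$$

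### C. Decay of the amplitudes

Let $\xi=e^{\beta(t)S}\chi$, which lies in the finite-dimensional span of $\mathcal V$. Because $\Pi$ commutes with $S$, Eq. (9) gives

$$\frac12\frac{d}{dt}\|\xi\|^2=\dot\beta\,\langle\xi,S\xi\rangle+\frac1{2i}\langle\xi,(B[\beta]-B[-\beta])\xi\rangle .$$

The function $z\mapsto\langle\xi,(B[z]-B[-z])\xi\rangle$ is analytic and vanishes at $z=0$. By Eq. (16) it is bounded by $2\Lambda\langle\xi,S\xi\rangle$ on $|z|\le r$. The Schwarz lemma therefore bounds the last term by $(\Lambda\beta/r)\langle\xi,S\xi\rangle$. Since $\dot\beta=-\Lambda\beta/r$, the norm of $\xi$ cannot increase:

$$\|e^{\beta(t)S}\chi(t)\|\le e^rA .\tag{17}$$

Now let $\zeta$ be a finite combination of configurations outside $\mathcal V$, so that $S>L$ on $\zeta$. Equation (16) with $z=\beta/2$ gives

$$|\langle\zeta,B\chi\rangle|=|\langle e^{-\beta S/2}\zeta,\ B[\beta/2]\,e^{-\beta S/2}\xi\rangle|\le\Lambda\,\|S^{1/2}e^{-\beta S/2}\zeta\|\,\|S^{1/2}e^{-\beta S/2}\xi\| .$$

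With $x^{1/2}e^{-\beta x/4}\le\beta^{-1/2}$ for $x\ge0$, it follows that

$$\|\delta(t)\|\le e^rA\,\frac{\Lambda}{\beta(t)}\,e^{-\beta(t)L/4}.\tag{18}$$

We insert this in Eq. (10), using $\int_0^T\Lambda\beta^{-1}dt=e^{\Lambda T/r}-1$ and $\|(1-\Pi)\chi_0\|\le Ae^{-\sigma L}$. The result is Eq. (20) below.

### D. Number of configurations

A configuration is determined by the occupations of the orbitals of nonzero weight. For every $s>0$, therefore,

$$|\mathcal V_L|\le e^{sL}\prod_{\omega_{\kappa a}>0}\big(1-e^{-s\omega_{\kappa a}}\big)^{-1}.\tag{19}$$

Suppose that at most $c_0x^D$ orbitals have weight in $(0,x]$. Then $\sum_{\omega_{\kappa a}>0}e^{-s\omega_{\kappa a}}\le c_0D!\,s^{-D}$. Expanding the logarithm of Eq. (19) gives

$$\ln|\mathcal V_L|\le sL+c_0D!\,s^{-D}\sum_{m\ge1}m^{-D-1}.$$

The choice $s=L^{-1/(D+1)}$ yields $\ln|\mathcal V_L|=O(L^{D/(D+1)})$. We have proved the following result.

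**Theorem 1.** *Assume Eqs. (4) and (5), and let $\mathcal V$ be $L$-admissible. For every $\mu_0>0$, the EOM (6), (9) and (11) have a unique solution for all $t\ge0$. For every $T>0$, with the constants of Eq. (13),*

$$\sup_{0\le t\le T}\|\Psi(t)-\Psi_{\rm ex}(t)\|\le A\exp\Big(r+\frac{\Lambda T}{r}-\frac{\beta(T)}4L\Big).\tag{20}$$

*If at most $c_0x^D$ orbitals have weight in $(0,x]$, the weighted RAS reaches any accuracy $\varepsilon<1/2$ with*

$$|\mathcal V_L|\le\exp\big[C(\ln1/\varepsilon)^{D/(D+1)}\big]\tag{21}$$

*configurations. Here $D=d$ for the periodic box and $D=2d$ for the harmonic trap. The constant $C$ depends only on $K,\sigma,g,u,A,T,c_0$ and $D$.*

The proof uses the orbital equation only through Eq. (12). It therefore also applies when Eq. (11) is solved on a subset of the pairs $\alpha$, or when $y=0$. Two extensions follow.

*Rougher potentials.* In the box one may replace $|k|$ in the weights by $\log_2(1+|k|)$, which is also subadditive. The norms in Eq. (4) are then finite for small $\sigma$ whenever $\sum_k|\hat w(k)|(1+|k|)^\tau<\infty$ for some $\tau>0$, and similarly for $V$. Equation (19) with $s=(d+1)\ln2$ gives $|\mathcal V_L|=O(2^{(d+1)L})$. The number of configurations is then polynomial in $1/\varepsilon$ and still independent of the number of condensed atoms.

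*Polaron coupling.* The factor $\max(N_\kappa,N_\gamma)$ in Eq. (4) was needed only to bound $v_\kappa$. Take uniform condensates in the box, with no external potential acting on them, and put $y=0$. Then $v_\kappa$ is a multiple of the identity, and the bound holds under the weaker condition $\|w^{\kappa\gamma}\|_\sigma\le g/\sqrt{N_\kappa N_\gamma}$.

## V. Two critical test cases

### A. Uniform mixture of bosons: lower bounds

Take two species of $N$ bosons each in $[0,2\pi]^d$, with $h=-\Delta$ and no external or intraspecies potential. The interspecies potential is

$$w^{12}(x-y)=\frac1N\sum_{k\ne0}e^{-|k|}e^{ik\cdot(x-y)}=\frac1N\sum_m\lambda_mu_m(x)u_m(y),\qquad\lambda_m=e^{-|k_m|}.$$

The $u_m$ are the real modes $\sqrt2\cos k\cdot x$ and $\sqrt2\sin k\cdot x$, one pair for each $\pm k$. All atoms start in the constant orbital, and $T=\pi/2$. Theorem 1 applies with $\sigma=1/4$ and $u=A=1$. Below, $c$ denotes positive constants that depend only on $d$.

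**The limit of large $N$.** Use $\mathcal V_L$ with $y=0$. Then $v_\kappa=0$, and $\chi$ is the state in the interaction picture. Label configurations by their occupations of the modes $u_m$, with annihilation operators $a_m$ and $b_m$ for the two species. This embeds each species isometrically in a Fock space independent of $N$.

Between fixed configurations, $N^{-1/2}\sum_iu_m(x_i)$ tends to $a_m+a_m^\dagger$, and only finitely many $m$ contribute. The matrix elements of $F(t)$ thus converge, uniformly in $t$, to those of

$$F_\infty(t)=\sum_mF_m(t),\qquad F_m(t)=\lambda_m\big(a_me^{-ik_m^2t}+{\rm h.c.}\big)\big(b_me^{-ik_m^2t}+{\rm h.c.}\big).$$

This quadratic Hamiltonian evolves the vacuum into a product $\chi_\infty=\bigotimes_m\psi_m$ of centred two-mode Gaussian states.

At fixed $L$, the solution of Eq. (9) converges as $N\to\infty$ to the solution $\chi_L$ of $i\dot\chi_L=\Pi F_\infty\chi_L$. The bounds (17) and (18) pass to this limit. Moreover,

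$$\Big|\frac d{dt}\langle\chi_L,\chi_\infty\rangle\Big|\le\|(1-\Pi)F_\infty\chi_L\|,$$

so $\chi_L\to\chi_\infty$ as $L\to\infty$. Because Eq. (20) is uniform in $N$, the exact state in the interaction picture converges in norm to $\chi_\infty$. From now on all states are taken at time $T$. Fatou's lemma gives $\|e^{\beta(T)W}\chi_\infty\|\le e^r$.

Let $\Phi$ approximate the exact state within $\varepsilon$. Passing to the interaction picture only changes the orbitals of $\Phi$. For large $N$ we may therefore assume

$$\|\Phi-\chi_\infty\|\le2\varepsilon .\tag{22}$$

**Entanglement of each mode.** First-order perturbation theory gives $\psi_m=|00\rangle+z_m|11\rangle$ up to a remainder, with $|z_m|=\lambda_m|\sin(k_m^2T)|/k_m^2$. Since $\|F_m(t)F_m(t')|00\rangle\|=3\lambda_m^2$, Duhamel's formula bounds the remainder by $3\lambda_m^2T^2/2<4\lambda_m^2$.

Let $\mathcal S_R$ be the set of modes with $6\le|k_m|\le R$ and $k_m^2$ odd. For large $R$, its size lies between two positive multiples of $R^d$. For these modes $|\sin(k_m^2T)|=1$. Weyl's inequality then shows that the second largest Schmidt coefficient $s_m$ of $\psi_m$ satisfies

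$$s_m\ge\frac{\lambda_m}{k_m^2}-4\lambda_m^2\ge\frac{\lambda_m}{2k_m^2}\ge e^{-2R}.\tag{23}$$

**Arbitrary expansions.** The product of the remaining $\psi_m$ has overlap at least $c_1=\prod_m(1-4\lambda_m^2)>0$ with the vacuum. Its largest Schmidt coefficient is therefore at least $c_1$. For each $m\in\mathcal S_R$, choose one of the two largest Schmidt coefficients of $\psi_m$. This gives $2^{|\mathcal S_R|}$ Schmidt coefficients of $\chi_\infty$, each at least $c_1e^{-2R|\mathcal S_R|}$.

Take $R=c(\ln1/\varepsilon)^{1/(d+1)}$, with $c$ so small that this quantity is at least $c_1\sqrt\varepsilon$. For small $\varepsilon$ it exceeds $2\varepsilon$. By Eq. (22) and the Eckart–Young theorem, the Schmidt rank of $\Phi$ is at least

$$2^{|\mathcal S_R|}\ge\exp\big[c(\ln1/\varepsilon)^{d/(d+1)}\big].$$

**The schemes of Ref. [1].** Let $f$ be a unit vector in the span of the modes of $\mathcal S_R$, and let $n_f=a_f^\dagger a_f$. In $\chi_\infty$ different modes are independent and centred. Also $\langle a_m^\dagger a_m\rangle\ge s_m^2$, because the probability that this mode is empty is at most $1-s_m^2$. Hence $\langle n_f\rangle\ge e^{-4R}$.

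In Wick's expansion of $\langle a_f^{\dagger\ell}a_f^\ell\rangle$ every term is nonnegative, so this moment is at least $\ell!\langle n_f\rangle^\ell$. On the other hand,

$$\|a_f^{\dagger\ell}a_f^\ell\chi_\infty\|\le\|\hat n^\ell\chi_\infty\|\le\|W^\ell\chi_\infty\|\le\ell!\,\beta(T)^{-\ell}e^r .$$

The operator $a_f^{\dagger\ell}a_f^\ell$ vanishes where $n_f<\ell$. The Cauchy–Schwarz inequality therefore gives

$$\|\mathbb 1(n_f\ge\ell)\chi_\infty\|\ge e^{-r}\big(\beta(T)\langle n_f\rangle\big)^\ell .\tag{24}$$

Suppose that species 1 in $\Phi$ uses $M$ orbitals, one of them in $\mathcal P_1$, and that its highest excitation level is $n$.

- The span of two fixed modes with odd $k_m^2$ and $|k_m|\ge6$ contains a unit vector $f$ orthogonal to the $\mathcal P_1$ orbital. Then $\langle n_f\rangle\ge c$, while $n_f\le n$ on $\Phi$. Equations (22) and (24) with $\ell=n+1$ force $n\ge c\ln(1/\varepsilon)$.
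- Put $R=\frac18\ln(1/\varepsilon)$. If $M<|\mathcal S_R|$, some $f$ is orthogonal to all $M$ orbitals. Equation (24) with $\ell=1$ then gives $2\varepsilon\ge c\sqrt\varepsilon$, which is false for small $\varepsilon$. Hence $M\ge c(\ln1/\varepsilon)^d$.

Both the general and the even scheme contain all $\binom{n+M-2}{n}$ configurations of species 1 with exactly $n$ excitations. This number increases with $n$ and $M$. With $n_0=\lfloor c\ln(1/\varepsilon)\rfloor$, it is at least $(1+(M-2)/n_0)^{n_0}$.

If instead $\mathcal P_1$ has two or more orbitals, as in MCTDHB, there are more than $N$ configurations. This completes the proof of the second result.

**Theorem 2.** *For this mixture there are $c,\varepsilon_0>0$ with the following property. Let $\varepsilon<\varepsilon_0$, let $N\ge N_0(\varepsilon)$, and let $\|\Phi-\Psi_{\rm ex}(\pi/2)\|\le\varepsilon$.*

*(a) Every expansion of $\Phi$ in products of a state of species 1 and a state of species 2 has at least $\exp[c(\ln1/\varepsilon)^{d/(d+1)}]$ terms.*

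*(b) Every general or even RAS space of Ref. [1] that has no core orbitals and contains $\Phi$ has at least $\varepsilon^{-c}$ configurations, whatever its orbitals. For $d\ge2$ it has at least $\varepsilon^{-c\ln\ln(1/\varepsilon)}$.*

Part (a) shows that the exponent in Eq. (21) is optimal for the box. It covers any choice of orbitals, any pruning rule, and the number of species functions in multilayer MCTDHB. Part (b) shows that separate cut-offs on orbitals and excitations cannot reach this optimum.

### B. Asymmetric harmonic mixture: ground state

The benchmark of Ref. [1] is the one-dimensional harmonic interaction model [21], with unit masses and unit trap frequency. Its parameters are $N_1=100$, $N_2=4$, $\lambda_1=0$, $\lambda_2=0.5$ and $\lambda_{12}=0.1$. The interaction is unbounded, so we treat it directly. Let $X_\kappa$ be the sum of the coordinates of species $\kappa$, divided by $\sqrt{N_\kappa}$. Expanding the squared pair distances gives

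$$H=\frac12\sum_i\big(-\partial_i^2+\Omega_{\kappa(i)}^2x_i^2\big)+\frac12X\cdot QX,\qquad \Omega^2=\begin{pmatrix}1.8&0\\0&25\end{pmatrix},\quad Q=\begin{pmatrix}0&-4\\-4&-4\end{pmatrix}.$$

Use the oscillator orbitals of frequency $\Omega_\kappa$, with weight $a$ for level $a$. Then $W$ counts oscillator quanta. Let $b_\kappa^\dagger$ be the raising operator of $X_\kappa$. The relative coordinates remain in their vacuum, so the unnormalized ground state is $\sum_l\psi_l$, with

$$\psi_l=\frac1{l!}\Big(\frac12b^\dagger\cdot Zb^\dagger\Big)^l|0\rangle,\qquad Z=\frac{1-G}{1+G},\qquad G=\Omega^{-1/2}(\Omega^2+Q)^{1/2}\Omega^{-1/2}.$$

The vector $\psi_l$ has $W=2l$. The Hamiltonian changes $W$ by $0$ or $\pm2$. Its raising part is $H_+=\frac12b^\dagger\cdot Pb^\dagger$, with $P=\frac12\Omega^{-1/2}Q\Omega^{-1/2}$.

The trial state $\sum_{l\le m}\psi_l$ lies in the span of $\mathcal V_{2m}$ and has norm at least 1. The eigenvalue equation then bounds the error of the lowest energy in this space by

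$$\Delta E\le-\langle H_+\psi_m,\psi_{m+1}\rangle .$$

To evaluate this, differentiate the identity $\sum_lx^l\|\psi_l\|^2=\det(1-xZ^2)^{-1/2}$ with respect to $Z$ in the direction $P$. With $[x^m]$ denoting the coefficient of $x^m$, the result is

$$\Delta E\le-\tfrac12[x^m]\ \operatorname{tr}\!\big[(1-xZ^2)^{-1}ZP\big]\det(1-xZ^2)^{-1/2}.\tag{25}$$

The eigenvalues of $Z$ are $\tau_1\approx0.24669$ and $\tau_2\approx-0.07058$. In its eigenbasis, $P_{11}\approx-0.94818$ and $P_{22}\approx0.54818$. Coefficient by coefficient, $(1-x\tau_2^2)^{-1}$ is at most $(1-x\tau_1^2)^{-1}$. The coefficients $d_m=(2m+1)\binom{2m}{m}4^{-m}$ of $(1-x)^{-3/2}$ increase with $m$. Hence

$$\Delta E\le\frac{|\tau_1P_{11}|+|\tau_2P_{22}|}{2\sqrt{1-\tau_2^2/\tau_1^2}}\,d_m\tau_1^{2m}\le0.143\,d_m\,(0.0609)^m .\tag{26}$$

The number of configurations of weight $w\le100$ is the coefficient of $x^w$ in $\prod_{a\ge1}(1-x^a)^{-1}\prod_{a=1}^4(1-x^a)^{-1}$. Table I evaluates this count and Eq. (26). No simulation enters the last three rows.

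**Table I.** Error of the ground-state energy. The numbers in parentheses count only configurations of even weight, which suffice for the bound.

| Scheme | Configurations | $\Delta E$ |
|---|---|---|
| Ref. [1], $N_{\max}=8$, 3 and 5 orbitals | 3150 | $8.5\times10^{-8}$ |
| Ref. [1], $N_{\max}=9$, 4 and 5 orbitals | 15400 | $5.3\times10^{-9}$ |
| Weighted, $L=12$ | 2606 (1581) | $\le2.2\times10^{-8}$ |
| Weighted, $L=14$ | 5903 (3533) | $\le1.4\times10^{-9}$ |
| Weighted, $L=16$ | 12641 (7483) | $\le9.1\times10^{-11}$ |

The weighted spaces use more orbitals, $L+1$ per species, but they reach smaller errors with fewer configurations. Optimizing the orbitals can only lower their energies further.

## VI. Conclusion and outlook

With one weighted cut-off and a state-dependent regularization, the multispecies TD-RASSCF equations have a solution for all times and converge exponentially to the exact dynamics. The bound is uniform in the number of condensed atoms. It also applies to the general RAS spaces of Ref. [1] when they are propagated with Eq. (11). For analytic interactions in a periodic box, the weighted space attains the optimal exponent in the number of configurations, which the original spaces cannot do.

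The result has several limits. The constants in Eq. (13) are crude and deteriorate quickly with $gT$, so Eq. (10) is the more useful estimate in an actual calculation. The regularized equations conserve the norm and the orthonormality of the orbitals, but in general not the energy. We have counted configurations and have not analysed spatial grids or time steps. Contact interactions, convergence of the unregularized equations, and the optimal exponent in a harmonic trap are not settled here.
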